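\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pk}{\mathbb{P}^k}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of strong probabilistic stability]{A short proof of strong probabilistic stability for endomorphisms of $\Pk(\C)$ and polynomial-like maps}
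\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi and Rakhimov showed that a stable family of endomorphisms of $\Pk(\C)$ of degree $d$ carries a lamination by holomorphic graphs which has full mass, at every parameter, for all ergodic measures of entropy larger than $(k-1)\log d$. We give a short proof. The lamination is explicit: it consists of the graphs that have a normal orbit, avoid the grand orbit of the critical set, and are expanding at every parameter. These graphs are disjoint by a Cauchy estimate due to Bianchi, Ji, and Xie. We show that they have full mass by means of Harnack's inequality and Kingman's theorem. The argument uses neither currents associated with webs nor inverse branches near graphs.

The same proof gives the local statement for measures with positive Lyapunov exponents, and the statements for polynomial-like maps of large topological degree.
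\end{abstract}

\maketitle

\subsection*{Notation}
We use the Fubini--Study metric on $\Pk=\Pk(\C)$ and the Euclidean metric on $\C^k$, with K\"ahler form $\omega=dd^c|z|^2$. The mass of a positive current $S$ on $W$ is $\|S\|_W$. An \emph{ergodic measure} is an invariant ergodic Borel probability measure $\nu$. Its entropy is $h_\nu(f)$ and its smallest Lyapunov exponent is $\chi(\nu)\in[-\infty,+\infty)$. We write $\nu(A)=1$ when $A$ contains a Borel set of full measure. If a linear map $A$ is not invertible, we set $\|A^{-1}\|=+\infty$. We abbreviate plurisubharmonic to psh.

\section{Introduction}

In a stable family of rational maps, the $\lam$-lemma of Ma\~n\'e--Sad--Sullivan \cite{MSS83} and Lyubich \cite{Ly83} passes a holomorphic graph through each point of the Julia set, and Hurwitz's theorem keeps these graphs apart. For endomorphisms of $\Pk$ with $k\ge2$, the graphs are no longer hypersurfaces and the second step fails. Berteloot, Bianchi, and Dupont \cite{BBD18} recovered disjointness after discarding a set of zero equilibrium measure. See \cite{B19} for polynomial-like maps, and \cite{BeBu25,BJX26} for the present state of the theory. Bianchi and Rakhimov \cite{BR24} then treated all ergodic measures of large entropy at once, in analogy with a theorem of Berger and Dujardin \cite{BeDu17} on H\'enon maps.

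The proof in \cite{BR24} has three technical steps. The given measure is lifted to the space of graphs by approximating it with weighted repelling points, averaging, and taking an ergodic component. The sum of the Lyapunov exponents is then shown to be pluriharmonic in the parameter, using the current defined by the lift, results of Pham \cite{Pha05}, and {\L}ojasiewicz inequalities near the critical set. Finally, disjointness is obtained by running the argument of \cite[Section 4]{BBD18} for the new measure. That argument rests on the exponential contraction of inverse branches on tubes around graphs, along typical orbits of the natural extension.

The purpose of this paper is to prove the theorem without any of these three steps.

\subsection{Definitions and results}
Let $M$ be a connected and simply connected complex manifold, and let $f(\lam,z)=(\lam,f_\lam(z))$ be a holomorphic family of endomorphisms of $\Pk$ of algebraic degree $d\ge2$ over $M$. The topological degree is $d_t=d^k$. Write $\mu_\lam$ for the equilibrium measure of $f_\lam$ and $J_\lam$ for its support, the Julia set. Let $C_f$ be the critical set of $f$ and $GO(C_f):=\bigcup_{m,n\ge0}f^{-m}(f^n(C_f))$ its grand orbit.

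Let $\cJ$ be the space of holomorphic maps $\gamma$ on $M$ with $\gamma(\lam)\in J_\lam$ for all $\lam$, with the topology of locally uniform convergence. We denote the graph of $\gamma$ by $\Gamma_\gamma$ and set
\[
(\cF\gamma)(\lam):=f_\lam(\gamma(\lam)),\qquad p_\lam(\gamma):=\gamma(\lam).
\]

\begin{definition}\label{d:lamination}
A set $\cL\subset\cJ$ is a \emph{dynamical lamination} if its graphs are pairwise disjoint, none of them meets $GO(C_f)$, and $\cF$ maps $\cL$ onto itself $d_t$-to-$1$. It is an \emph{equilibrium lamination} if in addition $\mu_\lam(p_\lam(\cL))=1$ for all $\lam$. The family is \emph{stable} if it has an equilibrium lamination.
\end{definition}

This is one of the equivalent definitions of stability in \cite{BBD18,B19,BR24}. All we take from it is a single element of $\cJ$ whose graph avoids $GO(C_f)$. One can start from the repelling cycles instead, see Remark \ref{r:cycles}.

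\begin{theorem}[Bianchi--Rakhimov]\label{t:main}
Every stable family as above has a dynamical lamination $\cL$ such that $\nu(p_\lam(\cL))=1$ for all $\lam\in M$ and all ergodic measures $\nu$ of $f_\lam$ with $h_\nu(f_\lam)>(k-1)\log d$.
\end{theorem}

This contains \cite[Theorem 1.3]{BR24}, where $M$ is open in the space of all endomorphisms of degree $d$. The more general forms of the result are Theorems \ref{t:local} and \ref{t:global} below.

The lamination can be written down at once. Define the set of \emph{expanding points} of $f_\lam$ by
\[
E_\lam:=\big\{x\in J_\lam:\ \|(D_xf_\lam^n)^{-1}\|\to0\text{ as }n\to\infty\big\},
\]
and put
\begin{equation}\label{e:L}
\cL:=\big\{\gamma\in\cJ:\ (\cF^n\gamma)_{n\ge0}\text{ is normal},\ \ \Gamma_\gamma\cap GO(C_f)=\emptyset,\ \ \gamma(\lam)\in E_\lam\text{ for all }\lam\in M\big\}.
\end{equation}

By Cauchy's inequality, at most one graph with normal orbit passes through an expanding point. This criterion is due to Bianchi, Ji, and Xie \cite[Proposition 3.1]{BJX26}, and we include its proof as Lemma \ref{l:unique}. They apply it at one parameter at a time, to deduce stability from the existence of an equilibrium web, and they obtain the lamination from the construction of \cite{BBD18}. For us, the criterion shows that $\cL$ is a dynamical lamination, and it lifts $\nu$ to the space of graphs by a conjugacy.

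It remains to see that a typical graph is expanding at \emph{all} parameters simultaneously. This is the new step, Proposition \ref{p:expansion}. We study the inverse of the derivative along a graph. It is holomorphic in $\lam$, and Harnack's inequality controls it locally uniformly. Hence minus the smallest exponent is psh, with no need to consider the sum of the exponents. Kingman's theorem, applied to the supremum over a ball of parameters, gives expansion on the whole ball. We pass from a ball to $M$ by the continuation argument of \cite{BR24}, in which the entropy keeps the smallest exponent away from $0$.

\subsection{Organization of the paper}
Section \ref{s:maps} lists the facts about a single map that we use. Section \ref{s:families} gives the general statements, and Section \ref{s:proofs} proves them. Appendix \ref{a:pl} is not needed for endomorphisms of $\Pk$. It proves, for polynomial-like maps, the properties of measures of large entropy that are classical on $\Pk$. No result of \cite{BR24} is assumed.

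\section{Endomorphisms and polynomial-like maps}\label{s:maps}

\subsection{Preliminary notions}
Let $U\Subset V\subset\C^k$ be open, with $V$ convex. A proper holomorphic map $f\colon U\to V$ of topological degree $d_t\ge2$ is called \emph{polynomial-like}. Its filled Julia set is the compact set $K:=\bigcap_nf^{-n}(U)$. For a neighbourhood $W\Subset V$ of $K$, set
\[
d^*_{k-1}(f):=\limsup_{n\to\infty}\ \sup_S\|(f^n)_*S\|_W^{1/n},
\]
where $S$ runs over the positive closed $(1,1)$-currents with $\|S\|_W\le1$. This number does not depend on $W$. The map has \emph{large topological degree} if $d^*_{k-1}(f)<d_t$. For an endomorphism of $\Pk$ of degree $d$, we set $d^*_{k-1}(f):=d^{k-1}$.

In this section, $f$ is either an endomorphism of $\Pk$ of degree $d\ge2$ or a polynomial-like map of large topological degree. Its equilibrium measure $\mu$ is ergodic and has entropy $\log d_t$. The support $J$ of $\mu$ satisfies $f^{-1}(J)=J$ and is not pluripolar. If $C_f^+:=\bigcup_{n\ge1}f^n(C_f)$ denotes the postcritical set, then
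\begin{equation}\label{e:equi}
d_t^{-n}(f^n)^*\delta_a\to\mu\qquad\text{for every }a\notin C_f^+ .
\end{equation}
We refer to \cite{BrDu01,DS03,DS10} for these facts.

We use Kingman's theorem \cite{K68} in the following form. Let $m$ be ergodic for a map $T$, and let $\phi_n\in L^1(m)$ satisfy $\phi_{n+l}\le\phi_n+\phi_l\circ T^n$. Then $\phi_n/n$ converges almost everywhere to
\[
\lim_n\frac1n\int\phi_n\,dm=\inf_n\frac1n\int\phi_n\,dm .
\]
By Oseledets' theorem \cite{O68}, an ergodic measure $\nu$ of $f$ satisfies
\begin{equation}\label{e:chi}
\frac1n\log\|(D_xf^n)^{-1}\|\to-\chi(\nu)\qquad\text{for $\nu$-almost every }x,
\end{equation}
and the sum of its exponents is $\int\log|\det Df|\,d\nu$. In particular, $\chi(\nu)$ is finite if and only if $\log|\det Df|$ is $\nu$-integrable.

\subsection{Measures of large entropy}

\begin{theorem}\label{t:entropy}
Let $\nu$ be an ergodic measure of $f$ with $h_\nu(f)>\log d^*_{k-1}(f)$. Then
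\begin{enumerate}
\item $\nu$ gives no mass to hypersurfaces of $\Pk$ (respectively of $V$), so that $\nu(C_f^+)=0$;
\item $\chi(\nu)\ge\frac12\big(h_\nu(f)-\log d^*_{k-1}(f)\big)$;
\item $\nu(J)=1$.
\end{enumerate}
\end{theorem}

On $\Pk$ these are classical results, on which \cite{BR24} also relies. Assertion (1) follows from Gromov's bound $(k-1)\log d$ for the topological entropy on a hypersurface and the relative variational principle \cite{G03,BrDu01}. Assertion (2) is due to de Th\'elin \cite{dT08} and, with no integrability assumption on the Jacobian, to Dupont \cite{D12}. Assertion (3) is due to de Th\'elin \cite{dT06} and Dinh \cite{Di07}.

For polynomial-like maps, a version of (2) is one of the results of \cite{BR24}, so we prove the theorem in Appendix \ref{a:pl}. In \cite{BR24}, the bound in (2) is further divided by the multiplicity of the smallest exponent. Assertion (3) was obtained in \cite{BBR25} for entropy larger than $\frac12\log(d^*_{k-1}d_t)$.

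\section{Holomorphic families}\label{s:families}

\subsection{General definitions}
From now on, a \emph{family} is a holomorphic family over a connected and simply connected manifold $M$, either of endomorphisms of $\Pk$ of degree $d\ge2$ or of polynomial-like maps of large topological degree. In the second case, $f\colon\mathcal U\to\mathcal V$ is a proper holomorphic map between open subsets of $M\times\C^k$. Its fibres are polynomial-like maps $f_\lam\colon U_\lam\to V_\lam$, with $U_\lam$ and $V_\lam$ varying continuously. Over a compact subset of $M$, the filled Julia sets then stay in a compact subset of $\mathcal U$, see \cite{DS10}.

The definitions of the Introduction apply to both kinds of family, and $\cL$ always denotes the set \eqref{e:L}. We write $\cL_B$ for the corresponding set when the family is restricted to a ball $B\subset M$.

\begin{definition}
Let $\nu$ be an ergodic measure of $f_{\lam_0}$. A \emph{$\nu$-web} is an $\cF$-invariant probability measure $\cM$ on $\cJ$ with $(p_{\lam_0})_*\cM=\nu$. It is \emph{acritical} if $\cM$-almost every graph avoids $GO(C_f)$. We write $\nu_\lam:=(p_\lam)_*\cM$.
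\end{definition}

If $\cM$ is ergodic, so is each of its factors $\nu_\lam$.

\subsection{General statements}

\begin{theorem}\label{t:local}
Let $f$ be a stable family and $\lam_0\in M$. Let $\nu$ be an ergodic measure of $f_{\lam_0}$ such that
\begin{equation}\label{e:hyp}
\nu(J_{\lam_0})=1,\qquad\chi(\nu)>0,\qquad\nu(C^+_{f_{\lam_0}})=0 .
\end{equation}
Then there are an ergodic acritical $\nu$-web and a ball $B$ around $\lam_0$ such that $\inf_{\lam\in B}\chi(\nu_\lam)>0$ and $\cL_B$ is a dynamical lamination with $\nu(p_{\lam_0}(\cL_B))=1$.
\end{theorem}

\begin{theorem}\label{t:global}
Let $f$ be a stable family, and let $h\in\mathbb R$ satisfy $\log d^*_{k-1}(f_\lam)\le h$ for all $\lam\in M$. Then $\cL$ is a dynamical lamination, and $\nu(p_{\lam_0}(\cL))=1$ for every $\lam_0\in M$ and every ergodic measure $\nu$ of $f_{\lam_0}$ with $h_\nu(f_{\lam_0})>h$. Moreover, each such $\nu$ has an ergodic acritical $\nu$-web such that
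\[
h_{\nu_\lam}(f_\lam)=h_\nu(f_{\lam_0})\quad\text{and}\quad\chi(\nu_\lam)\ge\tfrac12\big(h_\nu(f_{\lam_0})-h\big)\qquad\text{for all }\lam\in M .
\]
\end{theorem}

Theorem \ref{t:local} is \cite[Theorem 3.11]{BR24}, apart from the converse implications, for which see Remark \ref{r:converse}. Theorem \ref{t:global} gives \cite[Theorem 3.12]{BR24} when applied over the neighbourhood called $M_{\lam_0,h}$ there. With $h=(k-1)\log d$, it gives Theorem \ref{t:main} and \cite[Corollary 3.13]{BR24}. Ergodicity has to be understood in all these statements, as one sees by mixing the equilibrium measure with a small Dirac mass at an attracting fixed point.

\section{Proofs of the main results}\label{s:proofs}

We first fix charts. Cover $\Pk$ by the $k+1$ affine polydiscs $\{|z_j|<2|z_i|\text{ for all }j\}$. On each of them the Euclidean and Fubini--Study metrics are comparable. Choose $\delta>0$ so that every set of diameter less than $2\delta$ lies in one of them. We call a coordinate ball $B\Subset M$ \emph{small} for a normal family $\cN\subset\cJ$ if $\diam\gamma(\overline B)<\delta$ for all $\gamma\in\cN$. By equicontinuity, every parameter is the centre of a small ball. For polynomial-like maps, the only chart is $\C^k$ and all coordinate balls $B\Subset M$ are called small. In both cases $\gamma(\lam)$ and $D_{\gamma(\lam)}f_\lam$, read in charts, are bounded uniformly in $\gamma\in\cN$ and $\lam\in B$.

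\subsection{Lifting a measure to an acritical web}

\begin{lemma}[{Bianchi--Ji--Xie \cite[Proposition 3.1]{BJX26}}]\label{l:unique}
Let $\gamma,\gamma'\in\cJ$ have normal orbits under $\cF$. If $\gamma(\lam_1)=\gamma'(\lam_1)=x$ and $x\in E_{\lam_1}$, then $\gamma=\gamma'$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\ne\gamma'$. Take a ball centred at $\lam_1$ which is small for the union of the two orbits. By the identity principle, $\gamma$ and $\gamma'$ differ on some disc through the centre of this ball. Parametrize it by $t\in\mathbb D$, with $t=0$ at $\lam_1$. The maps $\gamma_n:=\cF^n\gamma$ and $\gamma'_n:=\cF^n\gamma'$ agree at $0$, so they send the disc into a common chart. Write $\gamma_0(t)-\gamma'_0(t)=t^mv+O(t^{m+1})$ with $v\ne0$. For each fixed $n$,
\[
\gamma_n(t)-\gamma'_n(t)=\big(D_xf^n_{\lam_1}+O(t)\big)\big(\gamma_0(t)-\gamma'_0(t)\big)=t^m\,D_xf^n_{\lam_1}(v)+O(t^{m+1}).
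\]
The left-hand side is bounded on $\mathbb D$ independently of $n$. By Cauchy's inequality, the sequence $D_xf^n_{\lam_1}(v)$ is bounded. As $x\in E_{\lam_1}$, this forces $v=0$, a contradiction.
\end{proof}

The next lemma is the only place where stability is used. Pulling back one graph is a standard construction, see \cite[Proposition 2.2]{BBD18}, \cite[Remark 4.5]{BR24}, and \cite[Section 2]{BeBu25}.

\begin{lemma}\label{l:K}
If $f$ is stable, there is a compact set $\cK\subset\cJ$ such that $\cF(\cK)\subset\cK$, $p_\lam(\cK)=J_\lam$ for all $\lam$, and each graph of $\cK$ is either contained in $GO(C_f)$ or disjoint from it.
\end{lemma}

\begin{proof}
Take $\sigma\in\cJ$ whose graph avoids $GO(C_f)$. Then $f^n$ is an unramified covering above $\Gamma_\sigma$. Since $M$ is simply connected, $f^{-n}(\Gamma_\sigma)$ is a union of $d_t^n$ graphs. They form a set $\cP_n\subset\cJ$, and they avoid $GO(C_f)$.

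The family $\bigcup_n\cP_n$ is normal. For polynomial-like maps this is Montel's theorem. On $\Pk$, work over a sufficiently small ball of $M$. Lift $f_\lam$ to homogeneous maps $F_\lam$ of $\C^{k+1}$, and $\sigma$ to a map $\tilde\sigma$ into $\C^{k+1}\setminus\{0\}$. For some $C>1$ we have
\[
C^{-1}|z|^d\le|F_\lam(z)|\le C|z|^d\qquad\text{and}\qquad C^{-1}\le|\tilde\sigma|\le C .
\]
Suppose that $\cF\gamma$ has a lift $\tilde\eta$ with $C^{-1}\le|\tilde\eta|\le C$. Multiplying any lift of $\gamma$ by a $d$-th root of a nonvanishing function, we get a lift with $F_\lam(\tilde\gamma(\lam))=\tilde\eta(\lam)$. Then $C^{-2}\le|\tilde\gamma|^d\le C^2$, so $C^{-1}\le|\tilde\gamma|\le C$. By induction every element of $\bigcup_n\cP_n$ has such a lift, and Montel's theorem applies again.

Set $\cK:=\bigcap_N\overline{\bigcup_{n\ge N}\cP_n}$. This is a compact subset of $\cJ$, and $\cF(\cK)\subset\cK$ because $\cF(\cP_{n+1})=\cP_n$. By \eqref{e:equi}, each point of $J_\lam$ is a limit of points of $p_\lam(\cP_n)$ as $n\to\infty$. Hence $p_\lam(\cK)=J_\lam$.

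Finally, let $\gamma\in\cK$ and let $H$ be one of the hypersurfaces $f^{-m}(f^n(C_f))$. The set of $\lam$ with $(\lam,\gamma(\lam))\in H$ is closed. Since $\Gamma_\gamma$ is a limit of graphs avoiding $H$, Hurwitz's theorem, applied to a local equation of $H$, shows that this set is also open. So it is empty or equal to $M$.
\end{proof}

\begin{proposition}\label{p:web}
Let $f$ be stable and let $\nu$ be an ergodic measure satisfying \eqref{e:hyp}. There is an ergodic acritical $\nu$-web $\cM$ carried by $\cK$. It satisfies $h_{\nu_\lam}(f_\lam)=h_\nu(f_{\lam_0})$ whenever $\chi(\nu_\lam)>0$.
\end{proposition}

\begin{proof}
The set $E_\lam$ is Borel and $f_\lam(E_\lam)\subset E_\lam$. The map $p_\lam\colon\cK\to J_\lam$ is a continuous surjection between compact metric spaces. By Lemma \ref{l:unique}, its fibres above $E_\lam$ are single points. It therefore restricts to a homeomorphism
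\begin{equation}\label{e:conj}
p_\lam\colon\ \cK\cap p_\lam^{-1}(E_\lam)\longrightarrow E_\lam ,
\end{equation}
which conjugates $\cF$ to $f_\lam$.

By \eqref{e:chi} we have $\nu(E_{\lam_0})=1$. Transporting $\nu$ by \eqref{e:conj} gives an ergodic $\nu$-web $\cM$ with the same entropy as $\nu$. Since $\nu$ is invariant and $\nu(C^+_{f_{\lam_0}})=0$, we have $(\lam_0,\gamma(\lam_0))\notin GO(C_f)$ for almost every $\gamma$. So $\cM$ is acritical by Lemma \ref{l:K}. If $\chi(\nu_\lam)>0$, then $\nu_\lam(E_\lam)=1$, and \eqref{e:conj} is an isomorphism between $\cM$ and $\nu_\lam$. Their entropies are then equal.
\end{proof}

\subsection{Expansion at all parameters}
We keep the web $\cM$ of Proposition \ref{p:web} and set
\[
u(\lam):=-\chi(\nu_\lam),\qquad\Omega:=\{\lam\in M:\ u(\lam)<0\}.
\]
Note that $\lam_0\in\Omega$. The way we obtain plurisubharmonicity from subadditivity is classical, see \cite{H83,Pha05}. Harnack's inequality for the Jacobian along a graph is also used in \cite[Lemma 3.6]{BBD18}.

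\begin{proposition}\label{p:expansion}
The function $u$ is finite and psh on $M$. For $\cM$-almost every $\gamma$, we have $\gamma(\lam)\in E_\lam$ for all $\lam\in\Omega$.
\end{proposition}

\begin{proof}
Let $B$ be a small ball for $\cK$, and assign to each $\gamma\in\cK$ the first chart containing $\gamma(\overline B)$. Let $A_n(\gamma,\lam)$ be the matrix of $D_{\gamma(\lam)}f^n_\lam$ in the charts assigned to $\gamma$ and $\cF^n\gamma$. It is Borel in $\gamma$ and holomorphic in $\lam\in B$, and $\|A_1\|\le C$ for some $C\ge1$. We discard the null set of graphs meeting $GO(C_f)$, so that all these matrices are invertible. The functions
\[
\phi_n(\gamma,\lam):=\log\|A_n(\gamma,\lam)^{-1}\|
\]
are then continuous and psh in $\lam$. By the chain rule,
\begin{equation}\label{e:sub}
\phi_{n+l}(\gamma,\lam)\le\phi_n(\gamma,\lam)+\phi_l(\cF^n\gamma,\lam).
\end{equation}

\smallskip
\noindent\emph{Integrability.}
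The function $g:=\log(C^k/|\det A_1|)$ is nonnegative and pluriharmonic in $\lam$. Given $\lam\in B$ and $B'\Subset B$, Harnack's inequality provides $C'$, independent of $\gamma$, such that
\begin{equation}\label{e:harnack}
\sup_{B'}g(\gamma,\cdot)\le C'g(\gamma,\lam).
\end{equation}
Now $u(\lam)$ is finite if and only if $g(\cdot,\lam)\in L^1(\cM)$. So $u$ is finite either everywhere or nowhere on $B$. As $M$ is connected and $u(\lam_0)$ is finite, $u$ is finite on $M$. The inequality $\|A^{-1}\|\le\|A\|^{k-1}/|\det A|$ gives $\phi_1\le g$, whence
\[
-n\log C\le\phi_n(\gamma,\lam)\le\sum_{j<n}g(\cF^j\gamma,\lam).
\]
By \eqref{e:harnack}, the function $\gamma\mapsto\sup_{B'}|\phi_n(\gamma,\cdot)|$ is thus integrable for all $n$ and all $B'\Subset B$.

\smallskip
\noindent\emph{Plurisubharmonicity.}
It follows that $u_n:=\frac1n\int\phi_n(\gamma,\cdot)\,d\cM(\gamma)$ is continuous and psh on $B$. Kingman's theorem and \eqref{e:chi} give $u_n\to u$ pointwise. By \eqref{e:sub}, the sequence $(u_{2^j})_j$ is non-increasing. Hence $u$ is psh, and $\Omega$ is open.

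\smallskip
\noindent\emph{Simultaneous expansion.}
Let $\lam_1\in\Omega\cap B$ and choose $l$ with $u_l(\lam_1)<0$. For a ball $B'\Subset B$ centred at $\lam_1$, set
\[
\phi_n^*(\gamma):=\sup_{\lam\in B'}\phi_n(\gamma,\lam).
\]
By dominated convergence, $\int\phi_l^*\,d\cM<0$ if the radius of $B'$ is small enough. The sequence $(\phi_n^*)$ is subadditive by \eqref{e:sub}. By Kingman's theorem, $\phi_n^*/n$ converges almost everywhere to a negative constant. So almost every $\gamma$ satisfies $\gamma(\lam)\in E_\lam$ for all $\lam\in B'$. Countably many such balls $B'$ cover $\Omega$, and the assertion follows.
\end{proof}

The following elementary fact underlies the continuation argument of \cite{BR24}.

\begin{lemma}\label{l:gap}
Let $v$ be psh on $M$ and let $c>0$. If the set $\{v<0\}$ is nonempty and $v\le-c$ on it, then it is all of $M$.
\end{lemma}

\begin{proof}
The set $O:=\{v<0\}$ is open. Suppose that it has a boundary point. In a chart, take a point of $O$ close to it, and the largest ball $B\subset O$ with that centre. Then $\partial B$ contains a point $\lam_1$ with $v(\lam_1)\ge0$. As $r\to0$, the proportion of the ball $B(\lam_1,r)$ that lies in $B$ tends to $1/2$. The mean value inequality and upper semicontinuity give $v(\lam_1)\le\frac12(-c)+\frac12v(\lam_1)$. So $v(\lam_1)\le-c$, a contradiction.
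\end{proof}

\subsection{The lamination and the end of the proofs}

\begin{lemma}\label{l:L}
For any family, the set $\cL$ in \eqref{e:L} is a dynamical lamination (possibly empty).
\end{lemma}

\begin{proof}
Its graphs avoid $GO(C_f)$ by definition, and they are pairwise disjoint by Lemma \ref{l:unique}. The set $GO(C_f)$ is totally invariant, and a noncritical point $x\in J_\lam$ lies in $E_\lam$ if and only if $f_\lam(x)$ does. So an element $\gamma$ of $\cJ$ lies in $\cL$ if and only if $\cF\gamma$ does. As at the start of the proof of Lemma \ref{l:K}, every element of $\cL$ has exactly $d_t$ preimages in $\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Take $\cM$ from Proposition \ref{p:web}. Since $u$ is upper semicontinuous, we have $u\le u(\lam_0)/2<0$ on a ball $B$ around $\lam_0$. Almost every $\gamma$ lies in $\cK$, avoids $GO(C_f)$ and, by Proposition \ref{p:expansion}, is expanding at all parameters of $B$. Its restriction to $B$ thus belongs to $\cL_B$. By \eqref{e:conj} we get $\nu(p_{\lam_0}(\cL_B))=1$, and we conclude by Lemma \ref{l:L}.
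\end{proof}

\begin{proof}[Proof of Theorems \ref{t:global} and \ref{t:main}]
The set $\cL$ depends neither on $\lam_0$ nor on $\nu$, and it is a dynamical lamination by Lemma \ref{l:L}. Let $\nu$ be an ergodic measure of $f_{\lam_0}$ with $c:=\frac12(h_\nu(f_{\lam_0})-h)>0$. By Theorem \ref{t:entropy}, it satisfies \eqref{e:hyp}. Take $\cM$ from Proposition \ref{p:web}.

For $\lam\in\Omega$ we have $h_{\nu_\lam}(f_\lam)=h_\nu(f_{\lam_0})$. Theorem \ref{t:entropy}(2), applied to $\nu_\lam$, then gives $u(\lam)\le-c$. Hence $\Omega=M$ by Lemma \ref{l:gap}. This proves the assertions on the entropy and the exponents. By Proposition \ref{p:expansion}, almost every $\gamma$ is expanding at all parameters. Since $\cM$ is acritical and carried by $\cK$, we obtain $\cM(\cL)=1$. By \eqref{e:conj}, $\nu(p_{\lam_0}(\cL))=1$. Theorem \ref{t:main} is the case $h=(k-1)\log d$.
\end{proof}

\begin{remark}\label{r:cycles}
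The construction in \cite{BR24} starts from the motion of the repelling cycles in the Julia sets and the absence of Misiurewicz parameters. Lemma \ref{l:K} follows directly from these properties too, with $\cK$ the closure of the set of moving cycles. On $\Pk$, a periodic graph has local lifts that are periodic for $F_\lam$. These satisfy $C^{-1}\le|\tilde\gamma|\le C$, which gives compactness. The density of the cycles gives $p_\lam(\cK)=J_\lam$. As there are no Misiurewicz parameters, each periodic graph is contained in or disjoint from each $f^n(C_f)$, and this passes to limits by Hurwitz's theorem. So the proof does not depend on the construction of laminations in \cite{BBD18}, even through the definition of stability.
\end{remark}

\begin{remark}\label{r:converse}
An acritical web, or a nonempty dynamical lamination, provides a graph $\sigma$ as in the proof of Lemma \ref{l:K}. The proof of Theorem \ref{t:global} then applies to the measures $\mu_\lam$ as soon as $\sup_Md^*_{k-1}(f_\lam)<d_t$, and it shows that the family is stable. This inequality always holds on $\Pk$. For polynomial-like maps it holds near any parameter, because $d^*_{k-1}$ is upper semicontinuous \cite{DS10}. This gives the converse implications in the local statement \cite[Theorem 3.11]{BR24}.
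\end{remark}

\appendix

\section{Measures of large entropy for polynomial-like maps}\label{a:pl}

We prove Theorem \ref{t:entropy} for a polynomial-like map $f\colon U\to V$ of large topological degree. Lemma \ref{l:count} is Gromov's argument \cite{G03} in the form given by Dinh and Sibony \cite{DS03,DS10}, see also \cite{B19}. The idea of proving (2) by slicing discs contained in dynamical balls is that of de Th\'elin and Dupont \cite{dT08,D12}. We build these discs by Perron's fixed point method in the triangular frames of \cite{O68}, which avoids Pesin charts and graph transforms.

Fix numbers $D$ and $h$ with $\log d^*_{k-1}(f)<\log D<h<h_\nu(f)$, and convex open sets $W,W'$ with $U\Subset W\Subset W'\Subset V$. On $f^{-n}(V)$, put $\dist_n(x,y):=\max_{0\le j\le n}|f^j(x)-f^j(y)|$, and let $B_n(x,r)$ denote the closed balls of this distance. A set is \emph{$(n,r)$-separated} if its points are at mutual distance $\dist_n>r$. We use the following standard consequence of the Brin--Katok theorem \cite{BK83}.
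\begin{itemize}
\item[(BK)] If $Z$ is a Borel set with $\nu(Z)>0$, there is $r>0$ such that, for all large $n$, the set $Z$ contains an $(n,r)$-separated set with at least $e^{nh}$ points.
\end{itemize}
The constants implicit in $\lesssim$ do not depend on $n$.

\begin{lemma}\label{l:count}
Fix $r>0$. For all large $n$ and every hypersurface $X$ of $V$, an $(n,r)$-separated subset of $X\cap f^{-n}(U)$ has at most $D^n\|[X]\|_{W'}$ points.
\end{lemma}

\begin{proof}
We may assume that $r<\dist(U,\partial W)$. The map $(\mathrm{id},f,\dots,f^n)$ embeds $X\cap f^{-n}(V)$ as a closed analytic subset of $\C^{kn}\times V$. The balls of radius $r/2$ around the images of the $N$ separated points are disjoint. With $v_n:=\sum_{j=0}^n|f^j|^2$, Lelong's inequality gives
\[
N\lesssim\int_{X\cap f^{-n}(W)}(dd^cv_n)^{k-1}.
\]
Choose smooth functions $0\le\theta_1,\dots,\theta_k\le1$ with compact support in $W'$, such that $\theta_1=1$ on $W$ and $\theta_{i+1}=1$ on the support of $\theta_i$. Set
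\[
I_i:=\int_X(\theta_i\circ f^n)\,(dd^cv_n)^{k-i}\wedge(f^n)^*\omega^{i-1}.
\]
The integrands have compact support, on which $0\le v_n\lesssim n$. Also $dd^c\theta_i\lesssim\theta_{i+1}\,\omega$. Integration by parts therefore gives $I_i\lesssim nI_{i+1}$. Hence
\[
N\lesssim I_1\lesssim n^{k-1}I_k\le n^{k-1}\|(f^n)_*[X]\|_{W'},
\]
with constants independent of $X$. The lemma follows because $D>d^*_{k-1}(f)$.
\end{proof}

\begin{lemma}\label{l:discs}
Fix $\eps>0$ and put $\chi^+:=\max(\chi(\nu),0)$. There is a compact set $Z\subset K$ with $\nu(Z)>0$ such that, for all large $n$ and all $x\in Z$:
\begin{enumerate}
\item there is a holomorphic map $\Phi\colon\mathbb D\to B_n(x,e^{-n\eps})$ with $|\Phi'(0)|\ge e^{-n(\chi^++2\eps)}$;
\item if $\chi(\nu)>0$, then $f^n(B_n(x,e^{-n\eps}))$ contains the ball $B(f^n(x),e^{-2n\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_j:=f^j(x)$. Let $Y$ be the compact space of sequences $(x,Q_0,Q_1,\dots)$, with $x\in K$ and $Q_j$ unitary, such that all the matrices $T_j:=Q_{j+1}^{-1}\,D_{x_j}f\,Q_j$ are upper triangular. By the QR decomposition, $Y$ projects onto $K$. So $\nu$ lifts to an ergodic measure of the shift on $Y$. Let $\chi_i\in[-\infty,+\infty)$ be the mean of $\log|(T_0)_{ii}|$. Then $\min_i\chi_i=\chi(\nu)$. Indeed, both sides are $-\infty$ if $\log|\det Df|$ is not integrable. Otherwise, the exponents of a triangular cocycle are the means of the logarithms of the moduli of its diagonal entries \cite{O68}.

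Let $a$ be either $\chi^+$ or $0$. Apply Birkhoff's theorem, truncating the function from below when $\chi_i=-\infty$. Almost everywhere, and uniformly in $0\le p\le q\le n$, we get
\begin{equation}\label{e:diag}
\prod_{p\le j<q}e^{-a}|(T_j)_{ii}|\quad
\begin{cases}\le e^{o(n)}&\text{if }\chi_i\le a,\\ \ge e^{-o(n)}&\text{if }\chi_i>a.\end{cases}
\end{equation}
By Egorov's theorem, these bounds are uniform on a compact subset of $Y$ of positive measure. We work at a point of this subset, and let $Z$ be its projection to $K$.

Given $\tau,b_0,\dots,b_{n-1}\in\C^k$, consider the following problem for $w_0,\dots,w_n\in\C^k$, where upper indices denote coordinates:
\begin{equation}\label{e:bvp}
w_{j+1}=e^{-a}T_jw_j+b_j,\qquad w_0^i=\tau^i\ \text{ if }\chi_i\le a,\qquad w_n^i=\tau^i\ \text{ if }\chi_i>a .
\end{equation}
Solve it one coordinate at a time, from $i=k$ down to $i=1$, going forward in $j$ if $\chi_i\le a$ and backward otherwise. The $T_j$ are bounded, so \eqref{e:diag} shows that the unique solution, which is linear in $(\tau,b)$, satisfies
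\[
\max_j|w_j|\le e^{o(n)}\big(|\tau|+\max_j|b_j|\big).
\]

The points $z_j:=x_j+e^{-(n-j)a}Q_jw_j$ form an orbit of $f$ if and only if
\[
w_{j+1}=e^{-a}T_jw_j+R_j(w_j)\qquad(0\le j<n),
\]
where $R_j$ is the rescaled Taylor remainder of $f$ at $x_j$. Since $a\ge0$, the maps $R_j$ are holomorphic on a fixed ball, with $R_j(0)=0$ and $\|D_wR_j\|\lesssim|w|$ uniformly. Consider the map sending $(w_j)$ to the solution of \eqref{e:bvp} with $b_j=R_j(w_j)$. For large $n$ and $|\tau|<e^{-2n\eps}$, it preserves the set $\{\max_j|w_j|\le e^{-n\eps}\}$ and is a $\frac12$-contraction there. Its fixed point depends holomorphically on $\tau$ and yields a point $z_0(\tau)\in B_n(x,e^{-n\eps})$.

For (1), take $a=\chi^+$ and an index $i$ with $\chi_i\le a$. Let $e_i$ be the $i$-th basis vector and set $\Phi(\zeta):=z_0(e^{-2n\eps}\zeta e_i)$. Then $w_0^i=e^{-2n\eps}\zeta$, which gives the bound on $\Phi'(0)$. For (2), take $a=0$. Then $w_n=\tau$, so $f^n(z_0(\tau))=x_n+Q_n\tau$.
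\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy} for polynomial-like maps]
Assertion (1) follows from (BK) and Lemma \ref{l:count}, since $D<e^h$.

\smallskip
(2) Apply (BK) to the set $Z$ of Lemma \ref{l:discs}. For large $n$, we get at least $e^{nh}$ balls $B_n(x,e^{-n\eps})$ with $x\in Z$. They lie in $f^{-n}(U)$ and are at mutual distance $\dist_n>r/2$. By Lemma \ref{l:discs}(1) and Bloch's theorem, the projection of each of them to some coordinate axis contains a disc of radius $\gtrsim e^{-n(\chi^++2\eps)}$. By Lemma \ref{l:count}, each hyperplane $\{z^i=t\}$ meets $\lesssim D^n$ of these balls. Integrating over $t$ in the projection of $U$ and summing over $i$, we find
\[
e^{nh}e^{-2n(\chi^++2\eps)}\lesssim D^n .
\]
So $2\chi^+\ge h-\log D-4\eps$. Letting $\eps\to0$, $h\to h_\nu(f)$, and $D\to d^*_{k-1}(f)$ gives (2).

\smallskip
(3) Suppose that $\nu(J)<1$. Then $\nu(J)=0$ by ergodicity, so we may shrink $Z$ to be disjoint from $J$. Take a smooth function $\varphi\ge0$ with compact support in $U\setminus J$, equal to $1$ near $Z$. The function $\varphi_n:=(f^n)_*\varphi$, obtained by summing $\varphi$ over preimages, is continuous and nonnegative, and it vanishes on $J$. We now know that $\chi(\nu)>0$. Lemma \ref{l:discs}(2), applied to $e^{nh}$ disjoint balls as above, gives
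\begin{equation}\label{e:lower}
\|\varphi_n\|_{L^1(U)}\gtrsim e^{nh}e^{-4kn\eps}.
\end{equation}

To bound this norm from above, note that all negative psh functions $\psi$ on $W$ satisfy
\begin{equation}\label{e:psh}
\|\psi\|_{L^1(U)}\lesssim|\max_J\psi|\lesssim\|\psi\|_{L^1(W)},
\end{equation}
with uniform constants. The first inequality is the usual compactness of families of psh functions. If the second one failed, there would be negative psh functions with $L^1(W)$-norms at most $2^{-j}$, $j\ge1$, all of them $\le-1$ on $J$. Their sum would show that $J$ is pluripolar.

Choose $C$ with $dd^c\varphi\le C\omega$. The positive closed current $C(f^n)_*\omega$ has mass $\lesssim D^n$ on $W'$. As $W\Subset W'$ are convex, it has a negative psh potential $\psi_n$ on $W$ with $\|\psi_n\|_{L^1(W)}\lesssim D^n$, see for instance \cite{DS10}. The function $\psi_n-\varphi_n$ is negative and psh on $W$, and it equals $\psi_n$ on $J$. By \eqref{e:psh},
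\[
\|\varphi_n\|_{L^1(U)}\le\|\psi_n-\varphi_n\|_{L^1(U)}\lesssim|\max_J\psi_n|\lesssim D^n .
\]
This contradicts \eqref{e:lower} when $\eps$ is small enough. The proof is complete.
\end{proof}

\begin{thebibliography}{BeBu25}

\bibitem[BBR25]{BBR25} S. Bazarbaev, F. Bianchi, and K. Rakhimov, \emph{On the support of measures of large entropy for polynomial-like maps}, Anal. Math. Phys. \textbf{15} (2025); arXiv:2409.02039.

\bibitem[BeDu17]{BeDu17} P. Berger and R. Dujardin, \emph{On stability and hyperbolicity for polynomial automorphisms of $\C^2$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 449--477.

\bibitem[BBD18]{BBD18} F. Berteloot, F. Bianchi, and C. Dupont, \emph{Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\Pk$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 215--262.

\bibitem[BeBu25]{BeBu25} F. Berteloot and X. Buff, \emph{On the stability of holomorphic families of endomorphisms of $\Pk$}, arXiv:2501.07675.

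\bibitem[B19]{B19} F. Bianchi, \emph{Misiurewicz parameters and dynamical stability of polynomial-like maps of large topological degree}, Math. Ann. \textbf{373} (2019), 901--928.

\bibitem[BJX26]{BJX26} F. Bianchi, Z. Ji, and J. Xie, \emph{Equilibrium webs and stability for arbitrary families of endomorphisms of projective spaces}, arXiv:2611.06211.

\bibitem[BR24]{BR24} F. Bianchi and K. Rakhimov, \emph{Strong probabilistic stability in holomorphic families of endomorphisms of $\Pk(\C)$ and polynomial-like maps}, Int. Math. Res. Not. (2024); arXiv:2206.04165.

\bibitem[BrDu01]{BrDu01} J.-Y. Briend and J. Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\Pk(\C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 145--159.

\bibitem[BK83]{BK83} M. Brin and A. Katok, \emph{On local entropy}, in Geometric dynamics, Lecture Notes in Math. \textbf{1007}, Springer, 1983, 30--38.

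\bibitem[dT06]{dT06} H. de Th\'elin, \emph{Sur la construction de mesures selles}, Ann. Inst. Fourier \textbf{56} (2006), 337--372.

\bibitem[dT08]{dT08} H. de Th\'elin, \emph{Sur les exposants de Lyapounov des applications m\'eromorphes}, Invent. Math. \textbf{172} (2008), 89--116.

\bibitem[Di07]{Di07} T.-C. Dinh, \emph{Attracting current and equilibrium measure for attractors on $\Pk$}, J. Geom. Anal. \textbf{17} (2007), 227--244.

\bibitem[DS03]{DS03} T.-C. Dinh and N. Sibony, \emph{Dynamique des applications d'allure polynomiale}, J. Math. Pures Appl. \textbf{82} (2003), 367--423.

\bibitem[DS10]{DS10} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in Holomorphic dynamical systems, Lecture Notes in Math. \textbf{1998}, Springer, 2010, 165--294.

\bibitem[D12]{D12} C. Dupont, \emph{Large entropy measures for endomorphisms of $\mathbb{CP}^k$}, Israel J. Math. \textbf{192} (2012), 505--533.

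\bibitem[G03]{G03} M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. \textbf{49} (2003), 217--235.

\bibitem[H83]{H83} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983), 453--502.

\bibitem[K68]{K68} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem[Ly83]{Ly83} M. Lyubich, \emph{Some typical properties of the dynamics of rational mappings}, Russian Math. Surveys \textbf{38} (1983), no. 5, 154--155.

\bibitem[MSS83]{MSS83} R. Ma\~n\'e, P. Sad, and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{16} (1983), 193--217.

\bibitem[O68]{O68} V. I. Oseledets, \emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

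\bibitem[Pha05]{Pha05} N.-M. Pham, \emph{Lyapunov exponents and bifurcation current for polynomial-like maps}, arXiv:math/0512557.

\end{thebibliography}

\end{document}
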